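\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Leb{\mathcal{L}}

\begin{document}
\title{Pinned simplices and complex Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Iosevich, Pham, Pham, and Shen that a compact subset of $\R^d$ of Hausdorff dimension greater than $\frac{d+k}{2}$ determines a positive measure set of $k$-simplices pinned at one of its points. The only estimate needed is an $L^2$ bound for a single edge, which follows from the Fourier transform of a Gaussian and the Cauchy--Schwarz inequality. The proof uses no lifting to a paraboloid, no projection or restriction theorem, and no separation or general position of the vertices.
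\end{abstract}

\section{Introduction}
In \cite{IPPS}, Iosevich, Pham, Pham, and Shen studied simplices in fractal subsets of $\R^d$ by converting distances into dot products on a paraboloid in $\R^{d+1}$. The aim of this note is to prove their pinned simplex theorem directly, by means of the complex Gaussians
\begin{equation}\label{eq_K}
K_t(x):=e^{-\pi(1+2it)|x|^2},\qquad x\in\R^d,\ t\in\R.
\end{equation}
Two properties of these kernels are used. First, $|\widehat{K_t}|$ is the Fourier transform of a positive Gaussian, which gives an estimate for one edge. Second, $|K_t|\le 1$, so further edges at the same vertex cannot spoil that estimate.

\subsection{Pinned simplex problem}
\begin{definition}
Let $d\ge2$ and $1\le k\le d$. For $E\subset\R^d$ and $x^1\in E$, the set of $k$-simplices of $E$ pinned at $x^1$ is
\[
T_{k,x^1}(E):=\Big\{\big(|x^a-x^b|\big)_{1\le a<b\le k+1}\colon x^2,\dots,x^{k+1}\in E\Big\}\subset\R^{\binom{k+1}{2}}.
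\]
\end{definition}

One asks how large $\dim_H(E)$ must be for this set to have positive Lebesgue measure for some pin $x^1$. For $k=1$, Peres and Schlag \cite{PS} obtained the threshold $\frac{d+1}{2}$, which has since been lowered several times. For general $k$, the argument of Erdo\u{g}an, Hart, and Iosevich \cite{EHI} gives $\frac{d+k+1}{2}$. This was improved as follows.

\begin{theorem}[pinned simplex, \cite{IPPS}]\label{thm_IPPS}
If $E\subset\R^d$ is compact and $\dim_H(E)>\frac{d+k}{2}$, then $T_{k,x^1}(E)$ has positive Lebesgue measure for some $x^1\in E$.
\end{theorem}

The proof in \cite{IPPS} goes through $k$-stars, that is, the vectors of distances from a moving point to $k$ fixed pins. Two separated pieces of $E$ are lifted to the paraboloid, one of them after an inversion. The lifted problem is treated by the multi-parameter projection argument of \cite{EHI}, which uses linearly independent pins and the way $k$-planes meet the surface. Simplices are then built from stars along a nested family of subsets of $E$.

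There are three closely related later works. Borges, Foster, Ou, Palsson, and Romero Acosta \cite{BFOPR} extended Theorem \ref{thm_IPPS} to general graphs, taking the star estimate of \cite{IPPS} as an input. Borges, Ou, and Pasquariello \cite{BOP} lowered the threshold to $\frac{d^2+dk+k}{2d+1}$ for $k<d$, using transverse sets of pins and weighted restriction estimates for the paraboloid. For $k=d-1\ge 2$, Pham, Shen, and Xue \cite{PSX} reached the threshold $d-1$ through the Blaschke--Petkantschin formula; that argument requires $\dim_H(E)>d-1$ for smaller $k$ as well.

We prove Theorem \ref{thm_IPPS} in the following more precise form.

\begin{theorem}\label{thm_main}
Let $\mu$ be a Borel probability measure on a compact set $E\subset\R^d$ such that
\begin{equation}\label{eq_Frostman}
\mu(B(x,r))\le C_\mu r^s,\qquad \forall\, x\in\R^d,\ r>0,
\end{equation}
where $s>\frac{d+k}{2}$. Then for $\mu$-a.e.\ $x^1\in E$, the pushforward of $\mu^k$ under the map
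\[
(x^2,\dots,x^{k+1})\mapsto \big(|x^a-x^b|\big)_{1\le a<b\le k+1}
\]
is absolutely continuous. In particular, $\Leb^{\binom{k+1}{2}}\big(T_{k,x^1}(E)\big)>0$ for $\mu$-a.e.\ $x^1\in E$.
\end{theorem}

\begin{remark}
The plan of proving an $L^2$ bound for stars and then adding one vertex at a time comes from \cite{EHI,IPPS}. We carry out the second step in terms of absolute continuity, as in \cite{PSX}. Lemma \ref{lem_edge} below is a Gaussian form of the basic volume bound in the fractal uncertainty principle (see \cite{Dyatlov}), and the inequality \eqref{eq_energy} in its proof goes back to Strichartz \cite{Strichartz}.

The simplification lies in the star estimate, Lemma \ref{lem_star}. At each frequency we use the average over only one pin, the one whose edge oscillates fastest. The relative position of the pins then plays no role, and the geometric part of the earlier proofs disappears.
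\end{remark}

\begin{remark}
We do not recover the lower thresholds of \cite{BOP,PSX}. The paper \cite{IPPS} also transfers known pinned distance theorems to pinned dot products on the paraboloid. Those statements are not needed for Theorem \ref{thm_IPPS} and are not treated here.
\end{remark}

\textbf{Notation.} We write $X\lesssim Y$ when $X\le CY$ with $C$ depending only on $d,k,s,C_\mu$, and $X\approx Y$ when $X\lesssim Y\lesssim X$. The symbols $\Leb^n$, $\mu^j$, and $F_\sharp\mu$ stand for Lebesgue measure on $\R^n$, the $j$-fold product of $\mu$, and the pushforward of $\mu$ by $F$. The Fourier transform is $\widehat\nu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\nu(x)$.

Section \ref{sec_prelim} lists the three textbook facts that we use. Section \ref{sec_connection} relates stars to the kernels $K_t$ and proves the estimate for one edge. The theorems are proved in Section \ref{sec_proof}.

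\section{Preliminaries}\label{sec_prelim}

\begin{lemma}[Frostman's lemma, Theorem 2.7, \cite{Mattila}]\label{lem_Frostman}
If $E\subset\R^d$ is compact and $0<s<\dim_H(E)$, then $E$ carries a Borel probability measure satisfying \eqref{eq_Frostman}.
\end{lemma}

\begin{lemma}[Theorem 3.3, \cite{Mattila}]\label{lem_L2}
If $\nu$ is a finite, compactly supported Borel measure on $\R^n$ and $\widehat\nu\in L^2(\R^n)$, then $\nu\ll\Leb^n$.
\end{lemma}

The third fact is the Fourier transform of a Gaussian: for $\operatorname{Re}z>0$,
\begin{equation}\label{eq_Gaussian}
\int_{\R^d}e^{-\pi z|x|^2}e^{-2\pi i x\cdot\xi}\,dx=z^{-d/2}e^{-\pi|\xi|^2/z}.
\end{equation}

\section{Connection between complex Gaussians and stars}\label{sec_connection}
From now on, $E$, $\mu$, and $s$ are as in Theorem \ref{thm_main}. Given pins $y=(y^1,\dots,y^j)\in E^j$, consider the weight
\[
w_y(x):=\prod_{m=1}^j e^{-\pi|y^m-x|^2}>0,
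\]
and let $\nu_y$ be the pushforward of $w_y\mu$ under $x\mapsto\big(|y^1-x|^2,\dots,|y^j-x|^2\big)$. By the definition \eqref{eq_K} of $K_t$,
\begin{equation}\label{eq_product}
\widehat{\nu_y}(t_1,\dots,t_j)=\int\prod_{m=1}^jK_{t_m}(y^m-x)\,d\mu(x).
\end{equation}
Without the weight, this integral is, up to a phase, a Fourier extension from the paraboloid, which is the point of view of \cite{BOP}. We regard it instead as a convolution with one of its factors.

\begin{lemma}\label{lem_edge}
For every $t\in\R$ and every bounded Borel function $f$,
\[
\|K_t*(f\mu)\|_{L^2(\mu)}\lesssim(1+|t|)^{\frac d2-s}\,\|f\|_{L^2(\mu)}.
\]
\end{lemma}

\begin{proof}
Put $z=1+2it$ and $R=|z|\approx1+|t|$. Since $\operatorname{Re}(1/z)=R^{-2}$, formula \eqref{eq_Gaussian} gives
\[
|\widehat{K_t}(\xi)|=R^{-d/2}e^{-\pi|\xi|^2/R^2}=\widehat G(\xi),\qquad\text{where }\ G(x):=R^{d/2}e^{-\pi R^2|x|^2}.
\]
By \eqref{eq_Frostman}, for every $x\in\R^d$,
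\[
G*\mu(x)=R^{d/2}\int_0^\infty\mu\big(B(x,r/R)\big)\,2\pi re^{-\pi r^2}\,dr\lesssim R^{\frac d2-s}.
\]
Fourier inversion and the inequality $2|f(x)f(x')|\le|f(x)|^2+|f(x')|^2$ now yield
\begin{equation}\label{eq_energy}
\int|\widehat{K_t}|\,|\widehat{f\mu}|^2\,d\xi=\iint G(x'-x)f(x)\overline{f(x')}\,d\mu(x)\,d\mu(x')\lesssim R^{\frac d2-s}\|f\|_{L^2(\mu)}^2.
\end{equation}
The function $g=K_t*(f\mu)$ is bounded, so \eqref{eq_energy} applies to it too. By Fourier inversion and the Cauchy--Schwarz inequality,
\[
\|g\|_{L^2(\mu)}^2=\int\widehat{K_t}\;\widehat{f\mu}\;\overline{\widehat{g\mu}}\,d\xi\lesssim R^{\frac d2-s}\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm_IPPS} and \ref{thm_main}}\label{sec_proof}
We begin with stars. For $y\in E^j$, write $D_y(x):=\big(|y^1-x|,\dots,|y^j-x|\big)$.

\begin{lemma}\label{lem_star}
For each $1\le j\le k$, there is a Borel set $\mathcal G_j\subset E^j$ with $\mu^j(\mathcal G_j)=1$ such that $(D_y)_\sharp\mu\ll\Leb^j$ for all $y\in\mathcal G_j$.
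\end{lemma}

\begin{proof}
Fix $t\in\R^j$, and choose $l$ with $|t_l|$ maximal, so that $|t_l|\approx|t|$. By \eqref{eq_product},
\[
\widehat{\nu_y}(t)=K_{t_l}*(f\mu)(y^l),\qquad\text{where }\ f(x)=\prod_{m\ne l}K_{t_m}(y^m-x).
\]
The function $f$ does not depend on $y^l$, and $|f|\le1$. We integrate in $y^l$ using Lemma \ref{lem_edge}, and then in the other pins, to get
\[
\int|\widehat{\nu_y}(t)|^2\,d\mu^j(y)\lesssim(1+|t|)^{d-2s}.
\]
The right-hand side is integrable over $\R^j$, because $2s-d>k\ge j$. As $\widehat{\nu_y}(t)$ is continuous in $(y,t)$, Fubini's theorem shows that $\mathcal G_j:=\{y\in E^j\colon\widehat{\nu_y}\in L^2(\R^j)\}$ is a Borel set of full measure.

Let $y\in\mathcal G_j$, and let $N\subset[0,\infty)^j$ be a Borel set of Lebesgue measure zero. Its image $N'$ under coordinatewise squaring is again such a set. Hence, by Lemma \ref{lem_L2},
\[
\int_{D_y^{-1}(N)}w_y\,d\mu=\nu_y(N')=0.
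\]
Since $w_y>0$, this forces $\mu(D_y^{-1}(N))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Fubini's theorem, $\mu$-a.e.\ $x^1$ lies in $\mathcal G_1$ and satisfies, for every $2\le j\le k$,
\begin{equation}\label{eq_pin}
(x^1,\dots,x^j)\in\mathcal G_j\quad\text{for $\mu^{j-1}$-a.e. }(x^2,\dots,x^j).
\end{equation}
Fix such a pin $x^1$. We list the edge lengths of a $j$-simplex one vertex at a time:
\[
\Phi_j(x^2,\dots,x^{j+1}):=\big(D_{x^1}(x^2),\,D_{(x^1,x^2)}(x^3),\,\dots,\,D_{(x^1,\dots,x^j)}(x^{j+1})\big)\in\R^{\binom{j+1}{2}}.
\]
We show by induction on $j\le k$ that $(\Phi_j)_\sharp\mu^j$ is absolutely continuous. For $j=1$, this holds because $x^1\in\mathcal G_1$.

Let $j\ge2$, and let $N\subset\R^{\binom j2}\times\R^j$ be a Borel set of Lebesgue measure zero. The section $N_u=\{v\colon(u,v)\in N\}$ is $\Leb^j$-null for Lebesgue-a.e.\ $u$. So, by the inductive hypothesis and \eqref{eq_pin}, for $\mu^{j-1}$-a.e.\ $(x^2,\dots,x^j)$ the section at $u=\Phi_{j-1}(x^2,\dots,x^j)$ is null and $y=(x^1,\dots,x^j)$ lies in $\mathcal G_j$. For these tuples, Lemma \ref{lem_star} gives
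\[
\mu\big(\{x\colon\Phi_j(x^2,\dots,x^j,x)\in N\}\big)=\mu\big(D_y^{-1}(N_u)\big)=0.
\]
Integrating in $x^2,\dots,x^j$, we obtain $\mu^j(\Phi_j^{-1}(N))=0$, which closes the induction.

Finally, the compact set $T_{k,x^1}(E)=\Phi_k(E^k)$ carries the absolutely continuous probability measure $(\Phi_k)_\sharp\mu^k$, so its Lebesgue measure is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_IPPS}]
Choose $s$ with $\frac{d+k}{2}<s<\dim_H(E)$, and apply Theorem \ref{thm_main} to the measure given by Lemma \ref{lem_Frostman}.
\end{proof}

\end{document}
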